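\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Local Dirichlet integrals and cyclicity]{Short proofs for local Dirichlet
integrals of distance functions and cyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of El-Fallah, Kellay and Mahzouli
on the local Dirichlet integral. Their estimate for distance functions follows
from two tangent-line inequalities. Their cyclicity criterion in $\cD(\mu)$
follows from a cut-off and a weighted average, without Korenblum's method and
with one hypothesis fewer. We also show that one converse assertion of the first
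theorem needs a hypothesis that appears in their proof but not in their statement.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns two theorems of El-Fallah, Kellay and Mahzouli
\cite[Theorems 1.1 and 1.6]{EKM}, each of which is presented there as the main
result. One determines the size of the local Dirichlet integral of a distance
function, and the other is a criterion for cyclicity. We give simpler proofs of both.

Let $\D$ be the unit disc and $\T$ the unit circle. The local Dirichlet integral
of $f\in H^2$ at $\zeta\in\T$ is
\[
\cD_\zeta(f):=\frac1{2\pi}\int_\T\frac{|f(\xi)-f(\zeta)|^2}{|\xi-\zeta|^2}\,|d\xi|
\]
if the nontangential limit $f(\zeta)$ exists, and is $+\infty$ otherwise. Given a
finite positive Borel measure $\mu$ on $\T$, the Hilbert space $\cD(\mu)$
consists of the $f\in H^2$ for which
\[
\|f\|_\mu^2:=\|f\|_{H^2}^2+\cD_\mu(f)<\infty,\qquad
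\cD_\mu(f):=\int_\T\cD_\zeta(f)\,d\mu(\zeta).
\]
Richter \cite{R} introduced these spaces and showed that the polynomials are
dense in them. For a nonempty closed set $E\subset\T$, we write $d(\zeta)$ for
the arc-length distance from $\zeta$ to $E$, and $E_t:=\{d\le t\}$.

\subsection{Local estimates for distance functions}

We call a strictly increasing differentiable function
$\omega:(0,\pi]\to(0,\infty)$ \emph{admissible} if $\omega(t^\gamma)$ is concave
for some $\gamma>2$ and $t\omega'(t)/\omega(t)$ is nondecreasing. Let $E$ be a
Carleson set, that is, $\log d\in L^1(\T)$. The \emph{distance function}
$f_{\omega,E}$ is the outer function with modulus $\omega(d)$ a.e.\ on $\T$. For
$\omega(t)=t^\alpha$ it is denoted by $f_{\alpha,E}$. Such functions go back to
Carleson \cite{C}, and their Dirichlet integral was estimated in \cite{EKR1}.

For $\zeta\notin E$, let $I(\zeta)$ be the component of $\T\setminus E$
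containing $\zeta$, and put
\[
\Gamma(\zeta):=\{\xi\in\T\setminus I(\zeta):d(\xi)\le d(\zeta)\},\qquad
\Lambda_p(\zeta):=\int_{\Gamma(\zeta)}
\frac{\log^p\big(d(\zeta)/d(\xi)\big)}{|\xi-\zeta|^2}\,|d\xi|.
\]
For $p=1,2$, the set $E$ is an \emph{$\cL_p$-set} if $\Lambda_p\lesssim1/d$ on
$\T\setminus E$.

\begin{thm}\label{local}
Let $E$ be a Carleson set and let $\omega$ be admissible.
\begin{enumerate}
\item For $\alpha\in(0,1/2)$, we have
$\cD_\zeta(f_{\alpha,E})\asymp d(\zeta)^{2\alpha-1}$ on $\T\setminus E$ if and
only if $E$ is an $\cL_1$-set.
\item If $E$ is an $\cL_2$-set, then
\begin{equation}\label{minimal}
\cD_\zeta(f_{\omega,E})\asymp d(\zeta)\,\omega'(d(\zeta))^2,
\qquad\zeta\in\T\setminus E.
\end{equation}
\item Suppose that $x\omega'(x)\asymp x^2\omega'(x^2)$ on $(0,1]$ and that
$|E_t|=O(t^\varepsilon)$ for some $\varepsilon>0$. Then \eqref{minimal} holds if
and only if $E$ is an $\cL_2$-set.
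\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{EKM}, with one correction. The hypothesis
$|E_t|=O(t^\varepsilon)$ is assumed in \cite[Lemma 3.7]{EKM}, where (3) is proved,
but it is missing from the statement of the theorem there. \emph{Without it, (3)
is false}, as we show in Section~\ref{example}.

The proof in \cite{EKM} divides the circle into five regions and estimates
iterated integrals of $\omega'$ over them. Here each of the two conditions on
$\omega$ gives one pointwise inequality, and what remains is the convergence of
two numerical integrals.

\subsection{Cyclic functions}

Let $[f]$ denote the closure in $\cD(\mu)$ of the polynomial multiples of $f$.
The function $f$ is \emph{cyclic} if $[f]=\cD(\mu)$, or equivalently if $1\in[f]$.
Brown and Shields \cite{BS} conjectured that an outer function in the classical
Dirichlet space is cyclic whenever its boundary zero set has capacity zero. Chen,
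Fang and Guo \cite{CFG} have recently disproved this, and Malman \cite{M} has
shown that it fails even for smooth functions vanishing on a Carleson set. For
positive results, see \cite{BEEH,EEK,EKR1,EKR2}.

A closed set $E$ is a \emph{$\cK$-set} if there is $c_E>0$ such that
$\sup_Id\ge c_E|I|$ for every arc $I$. We write $A(\D)$ for the disc algebra.

\begin{thm}\label{cyclic}
Let $f\in\cD(\mu)\cap A(\D)$ be an outer function whose zero set $E\subset\T$ is
a $\cK$-set. Suppose that $\mu(E_t)=O(h(t))$ as $t\to0$, where $h$ is positive on
$(0,2\pi]$ and $h(t)/t$ is nonincreasing. If
\[
\int_0^{2\pi}\frac{dt}{h(t)}=+\infty,
\]
then $f$ is cyclic in $\cD(\mu)$.
\end{thm}

This contains \cite[Theorem 1.6]{EKM}, which also requires $h(t)/t^\sigma$ to be
increasing for some $\sigma>0$. The proof given there follows the scheme of
\cite{EKR1}. It uses a division theorem obtained by Korenblum's method, a norm
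estimate for a family of distance functions adapted to $h$, the Richter--Sundberg
theorem on powers of outer functions, and a cyclicity theorem for invertible
functions. We use none of these. The outer functions with modulus
$\max(|f|,d-s)$ show directly that $[f]$ contains those with modulus
$\min(1,d/t)$, and explicit averages of the latter converge to $1$. Apart from
the density of polynomials, we quote only two classical facts from \cite{RS1},
stated in Section~\ref{prelim}.

Several ingredients have precedents. Cutting off an outer function by a maximum is
an idea of Richter and Sundberg \cite{RS2}. The use of the free parameter in
Lemma~\ref{free} is the boundary counterpart of a variational formula in
\cite[Section 2.2]{BEEH}. Lemma~\ref{porous} is a known property of $\cK$-sets,
see \cite{B,D}. Averaging cut-offs over many scales is a familiar device from
potential theory.

\medskip
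Section~\ref{prelim} contains the common tools. Theorem~\ref{local} is proved in
Section~\ref{growth} and Theorem~\ref{cyclic} in Section~\ref{approx}. These two
sections are independent.

\subsection*{Notation}
The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to
constants. The constants may depend on the fixed data $E,\omega,f,\mu,h$, but not
on points or scales. For $\zeta,\xi\in\T$ we always write
\[
\delta=d(\zeta),\qquad\delta'=d(\xi),\qquad
\rho=\text{the arc-length distance from $\zeta$ to $\xi$}.
\]
Thus $|\delta-\delta'|\le\rho\asymp|\xi-\zeta|$. Outer functions that we define
by their modulus are taken positive at the origin.

\section{Preliminaries on the local Dirichlet integral}\label{prelim}

For $a,b>0$ put
\[
\Psi(a,b):=b^2-a^2-2a^2\log(b/a),\qquad\Psi(0,b):=b^2.
\]
We have
\begin{align}
\Psi(a,b)&\asymp(a-b)^2\big(1+\log^+(a/b)\big),\label{psi1}\\
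\Psi(a,b)&\le2a^2\min\big(\log(a/b),\log^2(a/b)\big)\qquad\text{if }b\le a.
\label{psi2}
\end{align}
Indeed, the quotient of the two sides of \eqref{psi1} is a positive continuous
function of $b/a$, with limits $2,2,1$ at $0,1,\infty$. Inequality \eqref{psi2}
is $e^{-x}-1+x\le\min(x,x^2/2)$ with $x=2\log(a/b)$.

The two facts that we take from Richter and Sundberg \cite{RS1} are the
following. They are also stated in \cite[Theorems 2.1 and 2.2]{EEK}.

\smallskip
\noindent\emph{The Richter--Sundberg formula.} If $u\in H^2$ is outer and
$u(\zeta)$ exists, then
\begin{equation}\label{RS}
\cD_\zeta(u)=\frac1{2\pi}\int_\T
\frac{\Psi(|u(\zeta)|,|u(\xi)|)}{|\xi-\zeta|^2}\,|d\xi|.
\end{equation}

\noindent\emph{Domination.} If $u,v\in\cD(\mu)$ and $|v|\le C|u|$ on $\D$, then
$[v]\subset[u]$. When $u$ is outer, it suffices that $|v|\le C|u|$ a.e.\ on $\T$.

\smallskip
The next lemma spares us from checking that boundary values exist.

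\begin{lem}\label{free}
If $u\in H^2$ is outer, $\zeta\in\T$ and $a\ge0$, then
\[
\cD_\zeta(u)\le J:=\frac1{2\pi}\int_\T\frac{\Psi(a,|u(\xi)|)}{|\xi-\zeta|^2}\,|d\xi|.
\]
\end{lem}

\begin{proof}
Assume that $J<\infty$. Let $w=r\zeta$ with $0<r<1$, and let $P_w$ be harmonic
measure at $w$. Since $u$ is outer,
\[
\int\Psi(a,|u|)\,dP_w=\int|u|^2\,dP_w-|u(w)|^2+\Psi(a,|u(w)|)
\ge\int|u-u(w)|^2\,dP_w.
\]
As $|\xi-w|^2\ge r|\xi-\zeta|^2$, the function $q_r=(u-u(w))/(z-w)$ satisfies
$\|q_r\|_{H^2}^2\le J/r$. Let $q$ be a weak cluster point as $r\to1$. Then
$u=c+(z-\zeta)q$ for a constant $c$. Since $(z-\zeta)q(z)\to0$ nontangentially at
$\zeta$, we get $u(\zeta)=c$ and $\cD_\zeta(u)=\|q\|_{H^2}^2\le J$.
\end{proof}

\section{Minimal growth of distance functions}\label{growth}

Let $\omega$ be admissible. The concavity of $\omega(t^\gamma)$ and the convexity
of $\log\omega(e^x)$ give the tangent-line inequalities
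\[
\omega(\delta')-\omega(\delta)\le
\gamma\delta\omega'(\delta)\big((\delta'/\delta)^{1/\gamma}-1\big),\qquad
\log\frac{\omega(\delta)}{\omega(\delta')}\le
\frac{\delta\omega'(\delta)}{\omega(\delta)}\log\frac{\delta}{\delta'}.
\]
Write $\Psi_\omega:=\Psi(\omega(\delta),\omega(\delta'))$. By \eqref{psi1} and
\eqref{psi2},
\begin{align}
\Psi_\omega&\lesssim\delta^2\omega'(\delta)^2\big((1+\rho/\delta)^{1/\gamma}-1\big)^2
&&\text{if }\delta'\ge\delta,\label{up}\\
\Psi_\omega&\le2\delta^2\omega'(\delta)^2\log^2(\delta/\delta')
&&\text{if }\delta'\le\delta.\label{down}
\end{align}

\begin{lem}\label{twosided}
For every Carleson set $E$ and every $\zeta\notin E$,
\[
\cD_\zeta(f_{\omega,E})\asymp\delta\omega'(\delta)^2+
\int_{\Gamma(\zeta)}\frac{\Psi_\omega}{\rho^2}\,|d\xi|.
\]
\end{lem}

\begin{proof}
Since $\log\omega(d)$ is Lipschitz near $\zeta$, the limit $f_{\omega,E}(\zeta)$
exists and has modulus $\omega(\delta)$. So \eqref{RS} gives
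$\cD_\zeta(f_{\omega,E})\asymp\int_\T\Psi_\omega\rho^{-2}|d\xi|$, and it suffices
to show that the integral over $\T\setminus\Gamma(\zeta)$ is comparable to
$\delta\omega'(\delta)^2$.

Consider a shortest arc from $\zeta$ to $E$. It has length $\delta$, and on it
$\delta'=\delta-\rho$. As $\omega$ is concave, \eqref{psi1} gives
$\Psi_\omega\gtrsim(\omega(\delta)-\omega(\delta'))^2\ge\omega'(\delta)^2\rho^2$
on this arc. This proves the lower bound.

Off $\Gamma(\zeta)$, either $\delta'>\delta$, or $\xi\in I(\zeta)$ and
$\delta'\le\delta$. In the first case use \eqref{up}. In the second use
\eqref{down}, the inequality $\rho\ge\delta-\delta'$, and the fact that $d$ has
slope $\pm1$ on each half of $I(\zeta)$. We obtain
\[
\int_{\T\setminus\Gamma(\zeta)}\frac{\Psi_\omega}{\rho^2}\,|d\xi|
\lesssim\delta\omega'(\delta)^2\left(
\int_0^\infty\frac{((1+x)^{1/\gamma}-1)^2}{x^2}\,dx+
\int_0^1\frac{\log^2x}{(1-x)^2}\,dx\right).
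\]
Both integrals converge, the first because $\gamma>2$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
Note that $\rho\ge\delta$ on $\Gamma(\zeta)$, so that
$\int_{\Gamma(\zeta)}\rho^{-2}|d\xi|\le2/\delta$.

(1) The function $\omega(t)=t^\alpha$ is admissible, with $\gamma=1/\alpha$. On
$\Gamma(\zeta)$ we have
$\Psi_\omega=\delta^{2\alpha}\big(2\alpha\log(\delta/\delta')-\theta\big)$, where
$\theta=1-(\delta'/\delta)^{2\alpha}\in[0,1]$. Lemma~\ref{twosided} therefore gives
\[
\cD_\zeta(f_{\alpha,E})\asymp\delta^{2\alpha-1}+\delta^{2\alpha}\Lambda_1(\zeta),
\]
which proves both implications.

(2) This is immediate from Lemma~\ref{twosided} and \eqref{down}.

(3) Assume \eqref{minimal}. Since $|E_t|=O(t^\varepsilon)$, we have
$\log d\in L^4(\T)$. In particular $\Lambda_2(\zeta)\lesssim1$ if $\delta>1$. Let
$\delta\le1$, and fix an integer $m\ge\max(2,2/\varepsilon)$ that is a power of
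$2$. The function $t\omega'(t)$ is nondecreasing, so for
$\delta^m\le\delta'\le\delta$,
\[
\omega(\delta)-\omega(\delta')\ge\delta^m\omega'(\delta^m)\log(\delta/\delta')
\gtrsim\delta\omega'(\delta)\log(\delta/\delta').
\]
By \eqref{psi1} and \eqref{RS}, these points contribute
$\lesssim(\delta\omega'(\delta))^{-2}\cD_\zeta(f_{\omega,E})\lesssim1/\delta$ to
$\Lambda_2(\zeta)$. By the Cauchy--Schwarz inequality, the points with
$\delta'<\delta^m$ contribute
$\lesssim\delta^{-2}|E_{\delta^m}|^{1/2}\lesssim1/\delta$. Hence $E$ is an
$\cL_2$-set. The other implication is (2).\qed

\subsection{An example}\label{example}
We show that the hypothesis on $|E_t|$ cannot be deleted from (3). This example
is not used elsewhere. Put
\[
\omega(t)=\frac1{L(t)},\qquad L(t)=6+\log\frac\pi t.
\]
Then $t\omega'(t)=L(t)^{-2}$, so $\omega$ is admissible with $\gamma=3$, and
$x\omega'(x)\asymp x^2\omega'(x^2)$. Let
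\[
\ell_k=\frac1{k\log^3k},\qquad x_n=\sum_{k\ge n}\ell_k,\qquad
E=\{1\}\cup\{e^{\pm ix_n}:n\ge3\}.
\]
Here $x_3<1$. Since $\sum\ell_k\log(1/\ell_k)<\infty$, the set $E$ is a Carleson
set. Since $\sum\ell_k\log^2(1/\ell_k)=\infty$, we have $\Lambda_2(-1)=\infty$,
so $E$ is not an $\cL_2$-set.

Nevertheless \eqref{minimal} holds. By Lemma~\ref{twosided}, we must bound
$\int_{\Gamma(\zeta)}\Psi_\omega\rho^{-2}|d\xi|$ by a multiple of
$\delta\omega'(\delta)^2=\delta^{-1}L(\delta)^{-4}$. On $\Gamma(\zeta)$,
\eqref{psi2} gives $\Psi_\omega\le2\log L(\delta')$, which is integrable on $\T$.
This settles the case where $\delta$ is bounded below. It also shows that the
points with $\rho>\delta^{1/3}$ contribute only $O(\delta^{-2/3})$.

Let $\delta$ be small, and let $F$ be the set of points of $E$ within distance
$2\delta^{1/3}$ of $\zeta$. If $\zeta$ lies in the gap containing $-1$, then $F$
is a single point. Otherwise, by symmetry, we may suppose that $\zeta=e^{ix}$
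with $x_{n+1}<x<x_n$. Then $\delta\le\ell_n\le1/n$, and
\[
x_{n+1}-x_{2n}\ge(n-1)\ell_{2n}\gtrsim\log^{-3}n\ge\log^{-3}(1/\delta).
\]
For small $\delta$ this forces $F\subset\{e^{ix_k}:k\le2n\}$, so the points of $F$
are at mutual distance at least $\ell_{2n}\gtrsim\delta$. If
$\xi\in\Gamma(\zeta)$ and $\rho\le\delta^{1/3}$, then a point $\eta\in E$ nearest
to $\xi$ belongs to $F$, and $\delta\lesssim|\eta-\zeta|\le2\rho$. By
\eqref{down}, these $\xi$ contribute
\[
\lesssim\delta^2\omega'(\delta)^2\sum_{\eta\in F}\frac1{|\eta-\zeta|^2}
\int_0^\delta\log^2(\delta/t)\,dt\lesssim\delta\omega'(\delta)^2,
\]
as required.

\section{Approximation in $\cD(\mu)$}\label{approx}

In this section $f\in\cD(\mu)\cap A(\D)$ is outer and $E$ is its zero set. If $E$
is empty, then $f$ is cyclic by domination, so we assume that it is not.

\subsection{A division lemma}
The first lemma holds without any condition on $E$. It replaces
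\cite[Theorem 6.4]{EKM}, which assumes that $|g|$ is dominated by the fourth
power of the distance to $E$; compare \cite[Theorem 3.1]{EKR1} and
\cite[Theorem 2.1]{EKR2}.

\begin{lem}\label{division}
If $g\in\cD(\mu)$ and $|g|\le Cd$ a.e.\ on $\T$, then $g\in[f]$.
\end{lem}

\begin{proof}
For $s\ge0$, let $u_s$ be the outer function with modulus $\max(|f|,d-s)$. Given
$\zeta\in\T$ and $\xi\notin E$, put
\[
A=|f(\zeta)|,\quad B=|f(\xi)|,\quad a=\max(A,\delta-s),\quad b=\max(B,\delta'-s).
\]
We claim that
\[
\Psi(a,b)\lesssim\Psi(A,B)+\rho^2\log(e+\pi/B).
\]
If $|a-b|\le\rho$, then $a/b\le1+\pi/B$, and \eqref{psi1} bounds $\Psi(a,b)$ by a
multiple of the second term. Suppose that $|a-b|>\rho$. Since
$|a-b|\le\max(|A-B|,\rho)$, we have $|a-b|\le|A-B|$. Moreover, if $a>b$ then
$a=A$, because $a=\delta-s$ would give $a-b\le\rho$. Hence
$\log^+(a/b)\le\log^+(A/B)$, and \eqref{psi1} gives $\Psi(a,b)\lesssim\Psi(A,B)$.

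By the claim, Lemma~\ref{free} and \eqref{RS},
\[
\cD_\zeta(u_s)\lesssim\cD_\zeta(f)+\int_\T\log\big(e+\pi/|f(\xi)|\big)\,|d\xi|.
\]
The last integral is finite, so $(u_s)_{s\ge0}$ is bounded in $\cD(\mu)$. For
$s>0$ we have $|u_s|=|f|$ on $E_s$, while $|f|$ is bounded below off $E_s$. Thus
$u_s/f$ is bounded, and $u_s\in[f]$ by domination. As $s\to0$, we have
$u_s\to u_0$ pointwise on $\D$, hence weakly in $\cD(\mu)$. So $u_0\in[f]$.
Finally $|g|\le C|u_0|$ a.e.\ on $\T$, whence $g\in[u_0]\subset[f]$.
\end{proof}

\subsection{Cut-offs near a $\cK$-set}
From now on $E$ is a $\cK$-set.

\begin{lem}\label{porous}
There is $\beta\in(0,1)$ such that $\int_Id(\xi)^{-\beta}|d\xi|\lesssim|I|^{1-\beta}$
for every arc $I$.
\end{lem}

\begin{proof}
Fix an integer $N\ge\max(2,2/c_E)$ and divide $I$ into $N$ equal arcs. On one of
them $d\ge|I|/N$. Remove this arc, and repeat the process in each of the others.
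The removed arcs cover almost all of $I$. Those removed at step $n$ have total
length at most $(1-1/N)^{n-1}|I|$, and $d\ge N^{-n}|I|$ on them. Any $\beta>0$
with $N^\beta(1-1/N)<1$ will therefore do.
\end{proof}

We shall twice use the following remark. Let $\nu$ be a positive measure, let
$\varphi\ge0$ be measurable, and let $p>q>0$ and $R>0$. Splitting according to
the dyadic size of $\varphi/R$ shows that
\begin{equation}\label{dyadic}
\nu\{\varphi\le r\}\le Mr^q\ \text{ for all }r\ge R
\quad\Longrightarrow\quad
\int\frac{d\nu}{(R+\varphi)^p}\le C_{p,q}\,MR^{q-p}.
\end{equation}

For $0<t\le1$, let $g_t$ be the outer function with modulus $\min(1,d/t)$.

\begin{lem}\label{cutoff}
For all $\zeta\in\T$ and $0<t\le1$, we have
$\cD_\zeta(g_t)\lesssim t^\beta(t+\delta)^{-1-\beta}$.
\end{lem}

\begin{proof}
Put $a=\min(1,\delta/t)$, $b=\min(1,\delta'/t)$ and $R=t+\delta$. If
$\delta,\delta'\ge t$, then $\Psi(a,b)=0$. Otherwise $\delta\le t+\rho$, and so
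\[
|a-b|\le\min(1,\rho/t)\le\frac{4\rho}{R+\rho},\qquad
1+\log^+\frac ab\le1+\log^+\frac t{\delta'}\lesssim
\Big(\frac t{\delta'}\Big)^\beta+\mathbf 1_{\{\delta<t\}}.
\]
By Lemma~\ref{free} and \eqref{psi1},
\[
\cD_\zeta(g_t)\lesssim t^\beta\int_\T\frac{d(\xi)^{-\beta}}{(R+\rho)^2}\,|d\xi|
+\frac{\mathbf 1_{\{\delta<t\}}}{R}.
\]
The integral is $\lesssim R^{-1-\beta}$ by Lemma~\ref{porous} and \eqref{dyadic},
with $\varphi=\rho$, $p=2$ and $q=1-\beta$. The last term vanishes unless $R<2t$,
so it too is $\lesssim t^\beta R^{-1-\beta}$.
\end{proof}

\subsection{Proof of Theorem \ref{cyclic}}
By Lemmas~\ref{cutoff} and \ref{division}, every $g_t$ belongs to $[f]$. We first
show that the $g_t$ are almost orthogonal. Let $0<s\le t\le1$ and $\kappa=\beta/4$.
Lemma~\ref{cutoff} gives
\[
\cD_\zeta(g_s)^{1/2}\lesssim s^{2\kappa}(s+\delta)^{-1/2-2\kappa},\qquad
\cD_\zeta(g_t)^{1/2}\lesssim(t+\delta)^{-1/2}\le t^{-\kappa}(s+\delta)^{-1/2+\kappa}.
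\]
Since $\mu$ is finite and $h(r)/r$ is nonincreasing, we have
$\mu(E_r)\lesssim r\,h(s)/s$ for all $r\ge s$. Hence \eqref{dyadic}, with
$\varphi=d$, $p=1+\kappa$ and $q=1$, yields
\begin{equation}\label{orth}
\int_\T\cD_\zeta(g_s)^{1/2}\cD_\zeta(g_t)^{1/2}\,d\mu(\zeta)
\lesssim\frac{s^{2\kappa}}{t^\kappa}\int_\T\frac{d\mu(\zeta)}{(s+\delta)^{1+\kappa}}
\lesssim\Big(\frac st\Big)^\kappa\frac{h(s)}s.
\end{equation}

Now set
\[
c_j=\frac{2^{-j}}{h(2^{-j})},\qquad S_n=\sum_{j=1}^nc_j,\qquad
G_n=\frac1{S_n}\sum_{j=1}^nc_j\,g_{2^{-j}}\in[f].
\]
The monotonicity of $h(t)/t$ gives $\int_{1/2}^{2\pi}dt/h(t)<\infty$ and
$\int_{2^{-j-1}}^{2^{-j}}dt/h(t)\le c_j\log2$, so $S_n\to\infty$. By the triangle
inequality for $\cD_\zeta^{1/2}$ and by \eqref{orth},
\[
\cD_\mu(G_n-1)=\cD_\mu(G_n)\lesssim
\frac1{S_n^2}\sum_{1\le j\le k\le n}c_jc_k\,\frac{2^{-\kappa(k-j)}}{c_k}
\lesssim\frac1{S_n}\longrightarrow0.
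\]
Since $\log d\in L^1(\T)$, dominated convergence shows that $g_t(0)\to1$ as
$t\to0$, and therefore $G_n(0)\to1$. As $|G_n|\le1$, we get
$\|G_n-1\|_{H^2}^2\le2-2G_n(0)\to0$. Thus $G_n\to1$ in $\cD(\mu)$, and $f$ is
cyclic.\qed

\end{document}
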